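# A short proof of the optimal Gamma approximation theorem on the second Wiener chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azmoodeh, Eichelsbacher and Knichel proved that the $d_2$-distance from an element of the second Wiener chaos to the centered Gamma law of the same variance is comparable to the larger of the third and fourth cumulant differences. We derive both inequalities from one partial fraction identity. The proof uses neither Stein's method nor Malliavin calculus. It also gives explicit constants, and the upper constant does not depend on the Gamma parameter.

## 1. Introduction

For $\nu>0$ let $G(\nu)=2X_{\nu/2}-\nu$, where $X_{\nu/2}$ has the Gamma law with shape $\nu/2$ and rate $1$. Let $\mathcal H_2$ be the set of $h\in C^1(\mathbb R)$ such that $h$ and $h'$ are both $1$-Lipschitz. Put
$$
d_2(X,Y)=\sup_{h\in\mathcal H_2}\big|\mathbb E h(X)-\mathbb E h(Y)\big|,
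\qquad
\mathbf M(F)=\max_{r=3,4}\big|\kappa_r(F)-\kappa_r(G(\nu))\big|,
$$
where $\kappa_r$ is the $r$-th cumulant.

**Theorem.** *Let $\nu>0$, and let $F$ belong to the second Wiener chaos of an isonormal Gaussian process, with $\mathbb E F^2=2\nu$. Then*
$$
\frac{\mathbf M(F)}{7000\,(1+\nu)^{3/2}}\;\le\; d_2\big(F,G(\nu)\big)\;\le\;\frac43\,\mathbf M(F).
$$

### Previous results

Nourdin and Peccati [8] showed that, on a fixed chaos of even order and at variance $2\nu$, convergence to $G(\nu)$ is equivalent to $\mathbf M\to0$. Bounds of order $\sqrt{\mathbf M}$ were obtained in [9] and, in the Wasserstein distance, by Döbler and Peccati [6].

The theorem above, with unspecified constants $C_1(\nu)$ and $C_2(\nu)$, is the main result of Azmoodeh, Eichelsbacher and Knichel [4, Theorem 1.3]. They had proved it earlier under additional assumptions [3].

For the upper bound, they iterate Malliavin integration by parts, following the Gaussian case [11], and use the Stein solution bounds of [6]. They prove that the Stein solution operator is compact and has no nonzero eigenvalue, split the test functions by the Fredholm alternative, and finish with trace inequalities. For the lower bound, they continue the characteristic functions to a complex disc and apply Cauchy's estimates.

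Azmoodeh, Eichelsbacher and Thäle [5] extended this method to Variance–Gamma targets. I know of no proof of the theorem by another method.

### What is new

We give a short elementary proof of the full theorem, in which both bounds come from identity (3) below. The explicit constants, including the absolute constant $4/3$, strengthen the statement in [4].

Apart from basic properties of characteristic functions, we use only the standard diagonal form of a second chaos element [10, Section 2.7.4]:
$$
F=\sum_{j\ge1}c_j(N_j^2-1)\ \text{ in }L^2,
\qquad
\kappa_r(F)=2^{r-1}(r-1)!\sum_j c_j^r\quad(r\ge2).
\tag{1}
$$
Here the $N_j$ are independent standard normal variables and the $c_j$ are real and square summable. The hypothesis $\mathbb EF^2=2\nu$ means that $\sum_j c_j^2=\nu$.

Several ingredients have precedents. The nonnegative cumulant combination $b$ below is the one in [8]. The lower bound in [4] also compares logarithms of characteristic functions. Differentiating in the Fourier variable is in the spirit of the Stein–Tikhomirov method [2]. Infinite divisibility of second chaos laws is exploited in [1]. Norm estimates for convolutions and their exponents are classical in Poisson approximation [7].

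## 2. Two identities

Write $G=G(\nu)$, and let $\varphi_X(t)=\mathbb E e^{itX}$ for real $t$. For every $\alpha>0$,
$$
\varphi_{G(\alpha)}(t)=e^{-i\alpha t}(1-2it)^{-\alpha/2}=e^{\alpha\ell(t)},
\qquad\text{where}\quad
\ell(t)=-\int_0^t\frac{2s\,ds}{1-2is}.
$$
Since $N_j^2-1$ has the law of $G(1)$, we get $\varphi_F=e^{K_F}$ and $\varphi_G=e^{K_G}$, with
$$
K_F(t)=\sum_j\ell(c_jt),\qquad K_G(t)=\nu\,\ell(t).
$$
The series converges and may be differentiated term by term, because $|\ell(t)|\le t^2$ and $|\ell'(t)|\le2|t|$. Set
$$
u=K_F-K_G,\qquad
a=\sum_j c_j^2(c_j-1),\qquad
w_j=c_j^2(c_j-1)^2,\qquad
b=\sum_j w_j .
$$
We have $a=\sum_jc_j^3-\nu$ and $b+2a=\sum_jc_j^4-\nu$. Since $\kappa_3(G)=8\nu$ and $\kappa_4(G)=48\nu$, formula (1) gives
$$
\mathbf M(F)=\max\big\{\,8|a|,\ 48|b+2a|\,\big\}.
\tag{2}
$$

**The derivative of $u$.** Put $z=2it$. Because $\nu=\sum_jc_j^2$,
$$
u'(t)=-2t\sum_jc_j^2\Big(\frac1{1-c_jz}-\frac1{1-z}\Big).
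$$
For real $c$,
$$
(1-z)^2\Big(\frac1{1-cz}-\frac1{1-z}\Big)
=(c-1)z\,\frac{1-z}{1-cz}
=(c-1)z+\frac{(c-1)^2z^2}{1-cz}.
$$
Take $c=c_j$, multiply by $-2tc_j^2$ and sum over $j$. This gives the main identity:
$$
\boxed{\ (1-2it)^2\,u'(t)=-4i\,a\,t^2+8t^3\sum_j\frac{w_j}{1-2ic_jt}\ }
\tag{3}
$$

**From $u$ to the characteristic functions.** By the fundamental theorem of calculus,
$$
\varphi_F-\varphi_G=u\,\psi,
\qquad\text{where}\quad
\psi=\int_0^1e^{sK_F+(1-s)K_G}\,ds .
\tag{4}
$$
For $0<s<1$, the integrand is the characteristic function of
$$
\sum_jc_j\,G_j(s)+G\big((1-s)\nu\big),
$$
where the $G_j(s)$ are copies of $G(s)$ and all terms are independent. This series converges in $L^2$, with mean $0$ and variance $2s\nu+2(1-s)\nu=2\nu$. Mixing over $s$, we see that *$\psi$ is the characteristic function of a law with mean $0$ and variance $2\nu$.*

## 3. The upper bound

If $f(t)=\int e^{itx}\mu(dx)$ for a finite signed measure $\mu$, write $\|f\|=|\mu|(\mathbb R)$. This norm has three elementary properties.

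- Characteristic functions have norm $1$.
- We have $\|fg\|\le\|f\|\,\|g\|$, by convolution.
- The average $\bar f(t)=\int_0^1 2r\,f(rt)\,dr$ satisfies $\|\bar f\|\le\|f\|$. Indeed, it is the transform of the image of $2r\,dr\otimes\mu$ under $(r,x)\mapsto rx$.

Let $p(t)=1/(1-2it)$, the characteristic function of an exponential variable of mean $2$. Since $2it\,p(t)=p(t)-1$, identity (3) says that $u'(t)=-2t\,v(t)$, where
$$
v(t)=a\,p(t)\big(p(t)-1\big)+\big(p(t)-1\big)^2\sum_jw_j\,p(c_jt).
$$
Each $t\mapsto p(c_jt)$ is a characteristic function and $\|p-1\|\le2$, so $\|v\|\le2|a|+4b$.

Integrating from $0$ gives $u(t)=-t^2\bar v(t)$. Hence, by (4),
$$
\varphi_F(t)-\varphi_G(t)=-t^2\,\bar v(t)\psi(t)=-t^2\int e^{itx}\mu(dx)
$$
for a signed measure $\mu$ with $|\mu|(\mathbb R)\le2|a|+4b$. In other words,
$$
\mathbb Eh(F)-\mathbb Eh(G)=\int h''\,d\mu
\tag{5}
$$
holds for $h(x)=e^{itx}$. By Fourier inversion and Fubini's theorem, it holds for all $h\in C_c^\infty(\mathbb R)$.

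Now let $h\in\mathcal H_2$ be smooth. Apply (5) to $h_n(x)=h(x)\chi(x/n)$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. Since $|h(x)|\le|h(0)|+|x|$ and $|h'|,|h''|\le1$, the functions $h_n''$ are uniformly bounded. They converge pointwise to $h''$, so dominated convergence gives (5) for $h$. Therefore
$$
|\mathbb Eh(F)-\mathbb Eh(G)|\le2|a|+4b .
$$
Every $h\in\mathcal H_2$ is the uniform limit of its mollifications, which lie in $\mathcal H_2$, so this inequality holds on all of $\mathcal H_2$. By (2),
$$
d_2(F,G)\le2|a|+4b\le10|a|+4|b+2a|\le\Big(\frac{10}{8}+\frac4{48}\Big)\mathbf M(F)=\frac43\,\mathbf M(F).
$$

## 4. The lower bound

Put $d=d_2(F,G)$ and $T=\tfrac12(1+\nu)^{-1/2}$. For $0<t\le T$ we have
$$
2t\le1
\qquad\text{and}\qquad
4c_j^2t^2\le4\nu t^2\le1 .
$$

For such $t$ and every real $\theta$, the function $x\mapsto t^{-1}\cos(tx-\theta)$ belongs to $\mathcal H_2$. Taking the supremum over $\theta$ gives $|\varphi_F(t)-\varphi_G(t)|\le td$. Also $\operatorname{Re}\psi(t)\ge1-\nu t^2\ge\frac34$, because $\cos y\ge1-y^2/2$. So (4) yields
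$$
|u(t)|\le\tfrac43\,td\qquad(0\le t\le T).
$$

Let $J$ be the integral of (3) over $[0,T]$. Integrating the left side by parts,
$$
J=(1-2iT)^2u(T)+4i\int_0^T(1-2it)\,u(t)\,dt .
$$
Since $|1-2it|\le\sqrt2$ on $[0,T]$ and $T\le\frac12$,
$$
|J|\le\tfrac43\,d\,\big(2T+2\sqrt2\,T^2\big)\le5Td .
\tag{6}
$$

Integrating the right side of (3) instead,
$$
J=-\tfrac43\,i\,aT^3+S,
\qquad
S=\int_0^T8t^3\sum_j\frac{w_j}{1-2ic_jt}\,dt .
$$
Each number $1/(1-2ic_jt)$ has modulus at most $1$ and real part $1/(1+4c_j^2t^2)\ge\frac12$. As $w_j\ge0$, it follows that $|S|\le2bT^4$ and $\operatorname{Re}S\ge bT^4$. The term containing $a$ is purely imaginary, so
$$
bT^4\le\operatorname{Re}J\le|J|,
\qquad\text{and then}\qquad
\tfrac43|a|T^3\le|J|+|S|\le3|J| .
$$
By (6), we get $b\le5d/T^3$ and $|a|\le\frac{45}{4}d/T^2\le6d/T^3$. Finally, (2) gives
$$
\mathbf M(F)\le48b+96|a|\le\frac{816\,d}{T^3}=6528\,(1+\nu)^{3/2}\,d .
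$$
This completes the proof of the theorem. ∎

**Remark.** For $k\ge2$, let $d_k$ be defined by the test functions $h$ for which $h,h',\dots,h^{(k-1)}$ are all $1$-Lipschitz. Then $d_k\le d_2$, and the test functions of Section 4 are admissible for every $k$. So the theorem holds for every $d_k$ with $k\ge2$, with the same constants.
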